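\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\KP}{\mathbf{KP}}
\newcommand{\IKP}{\mathbf{IKP}}
\newcommand{\IKPP}{\mathbf{IKP}(\mathcal P)}
\newcommand{\IKPE}{\mathbf{IKP}(\mathcal E)}
\newcommand{\B}{\mathcal B}
\newcommand{\eps}{\varepsilon_{\Omega+1}}
\newcommand{\fun}{\mathrm{fun}}
\newcommand{\Def}{\mathrm{Def}}
\newcommand{\dn}{{\downarrow}}

\begin{document}
\title{Ordinal analysis of Power and Exponentiation Kripke-Platek set theory by forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Since J\"ager's work, the usual way to bound the strength of a set theory has been to embed it into an infinitary calculus and remove cuts. Cook and Rathjen did this for intuitionistic Kripke-Platek set theory and its powerset and exponentiation variants. They showed that each provable $\Sigma$-sentence holds at a stage of the constructible, von Neumann or exponentiation hierarchy, respectively, which lies below the Bachmann-Howard ordinal and is computable from the proof. Here all three theorems are obtained from the soundness of a single forcing relation whose conditions are finite tuples of ordinals. No infinitary derivations, cut elimination or functionals of higher type are used. The argument also covers classical logic.
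\end{abstract}

\section{Introduction}
J\"ager \cite{Ja} determined the Bachmann-Howard ordinal as the bound for Kripke-Platek set theory $\KP$, and Buchholz \cite{Bu} streamlined the analysis by means of operator controlled derivations. Rathjen \cite{Ra} adapted the method to $\KP$ with a primitive powerset operation. Cook and Rathjen \cite{CR} then treated the intuitionistic theories $\IKP$, $\IKPP$ and $\IKPE$. Each of these received its own infinitary system, with its own embedding, inversion, reduction, boundedness and collapsing arguments. Infinitary derivations also underlie the relativised analyses in \cite{CR2} and Jeon's recent functorial treatment of $\KP$ \cite{Je}. Another route is Ferreira's functional interpretation of $\KP$ \cite{Fe}. It bounds a $\Sigma$-theorem by a term for a tree functional, and leaves the estimate of such terms to Howard's analysis \cite{Ho2}.

We give a direct proof of the three ordinal analyses of \cite{CR}, namely its Theorems 2.35, 3.27 and 4.27. A forcing relation is defined by recursion on formulae, and one checks by induction on the given finite derivation that its conclusion is forced. The check consumes an ordinal resource: modus ponens costs $1$, Collection costs $\omega\cdot2$, and Set Induction costs $\Omega$. The bound is read off from the total cost.

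\subsection{Sources of the method}
Several ingredients have precedents. Vectors of ordinals in which each entry acts exponentially on the one before are due to Howard \cite{Ho1}, who assigned them to the terms of G\"odel's $T$. Realizers that carry a resource bound appear in the work of Dal Lago and Hofmann \cite{DH}. Our requirement that the entries of a condition lie in a Skolem hull is a remnant of Buchholz's operator control. Conditions also carry a ceiling which may be lowered. This is a semantic version of the forcing with universal assumptions used by Coquand and Hofmann \cite{CH} and Avigad \cite{Av}, and it recalls the large intervals in the model-theoretic ordinal analysis of Avigad and Sommer \cite{AS}. What we believe to be new is the forcing relation of Definition \ref{forcing} and the resulting proof.

\subsection{The three theories}
The only predicate is $\in$, and $a=b$ stands for $a\subseteq b\wedge b\subseteq a$. We write $\fun(x,a,b)$ for the usual $\Delta_0$-formula saying that $x$ is a function from $a$ to $b$.

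\begin{definition}
Let $T$ be $\IKP$, $\IKPP$ or $\IKPE$. The \emph{guards} of $T$ for a variable $x$ are the formulae $x\in a$, together with $x\subseteq a$ if $T=\IKPP$ and $\fun(x,a,b)$ if $T=\IKPE$. Here $a,b$ are variables other than $x$. If $G$ is a guard for $x$, the quantifiers $\forall x(G\to\cdots)$ and $\exists x(G\wedge\cdots)$ are \emph{guarded}. A formula is \emph{bounded} if all its quantifiers are guarded. Depending on $T$, this means $\Delta_0$, $\Delta_0^{\mathcal P}$ or $\Delta_0^{\mathcal E}$.

The logic of $T$ is intuitionistic. Its axioms are as follows, with $B$ bounded and $F$ arbitrary.
\begin{center}
\begin{tabular}{ll}
Extensionality & $a=b\wedge B(a)\to B(b)$\\
Pair & $\exists z\,(a\in z\wedge b\in z)$\\
Union & $\exists z\,(\forall y\in a)(\forall x\in y)\,x\in z$\\
Infinity & $\exists z\,[(\exists x\in z)\,x\in z\wedge(\forall x\in z)(\exists y\in z)\,x\in y]$\\
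Separation & $\exists z\,[(\forall x\in z)(x\in a\wedge B(x))\wedge(\forall x\in a)(B(x)\to x\in z)]$\\
Powerset (only $\IKPP$) & $\exists z\,\forall x\,(x\subseteq a\to x\in z)$\\
Exponentiation (only $\IKPE$) & $\exists z\,\forall x\,(\fun(x,a,b)\to x\in z)$\\
Collection & $(\forall x\in a)\exists y\,B(x,y)\to\exists z\,(\forall x\in a)(\exists y\in z)B(x,y)$\\
Set Induction & $\forall x\,[(\forall y\in x)F(y)\to F(x)]\to\forall x\,F(x)$
\end{tabular}
\end{center}
The six axioms from Pair to Exponentiation are the \emph{set existence axioms}. Each has the form $\exists z\,C$ with $C$ bounded.
\end{definition}

\begin{definition}
The $\Sigma$- and $\Pi$-formulae of $T$ are generated simultaneously. Both classes contain the bounded formulae and are closed under $\wedge$, $\vee$ and guarded quantifiers. The first is closed under $\exists$ and the second under $\forall$. If $A$ belongs to one class and $C$ to the other, then $C\to A$ and $\neg C$ belong to the class of $A$. For $\IKPP$ and $\IKPE$ the $\Sigma$-formulae are called $\Sigma^{\mathcal P}$ and $\Sigma^{\mathcal E}$. We write $A^z$ for $A$ with its unguarded quantifiers restricted to $z$.
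\end{definition}

\subsection{Outline of the paper}
Section 2 contains the forcing argument and the analysis of $\IKP$, including the computation of a witnessing term. The argument uses only two properties of the constructible hierarchy, and we present it for any of the three theories and any hierarchy with these properties. Sections 3 and 4 then need only verify them for the von Neumann and exponentiation hierarchies. We reason in $\mathbf{ZFC}$, and ``true'' means true in the universe of sets. Apart from elementary logic and set theory, the one fact quoted without proof is the definability of the well-ordering of $L$. It is used only for the witnessing term.

\section{The case of $\IKP$}
Up to and including Theorem \ref{main}, $T$ is any of the three theories.

\subsection{A natural deduction formulation}
\begin{definition}
$T^c$ is the classical version of $T$, set up as follows. The logical symbols are $\bot,\to,\forall$. We put $\neg A:=A\to\bot$ and $\exists xA:=\neg\forall x\neg A$, define $\wedge$ and $\vee$ classically, and read a guarded quantifier $\exists x(G\wedge A)$ as $\neg\forall x(G\to\neg A)$. The axioms are those of $T$ and \emph{Stability}, $\neg\neg\,a\in b\to a\in b$. Derivations start from sequents $\Gamma\Rightarrow A$ in which $A$ is an axiom or a member of $\Gamma$, and use the rules
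\[
\frac{\Gamma\Rightarrow A\to B\quad\ \Gamma\Rightarrow A}{\Gamma\Rightarrow B}\qquad
\frac{\Gamma\Rightarrow\forall xA(x)}{\Gamma\Rightarrow A(a)}\qquad
\frac{\Gamma,A\Rightarrow B}{\Gamma\Rightarrow A\to B}\qquad
\frac{\Gamma\Rightarrow A(a)}{\Gamma\Rightarrow\forall xA(x)}\,,
\]
where in the last rule $a$ is not free in the conclusion.
\end{definition}

The usual induction on $A$ derives $\neg\neg A\to A$ for all $A$. So this is full classical logic, and derivations in $T$ translate effectively into $T^c$. The next lemma is standard (cf.\ \cite[I.4]{Ba}).

\begin{lemma}[Persistence and Reflection]\label{refl}
Let $A$ be a $\Sigma$-formula.
\begin{itemize}
\item[(i)] $A^u\wedge u\subseteq v\to A^v$ is logically valid.
\item[(ii)] From $A$ one can compute a $T^c$-derivation of $A\to\exists z\,A^z$.
\end{itemize}
\end{lemma}
\begin{proof}
Moving negations inwards commutes with $A\mapsto A^z$. So we may assume that $A$ is built from bounded formulae by $\wedge$, $\vee$, guarded quantifiers and $\exists$. Then (i) is immediate by induction.

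For (ii) we use induction and (i). For bounded $A$ any $z$ will do. For $\vee$ and guarded $\exists$ keep the set $z$ given by the induction hypothesis, for $\wedge$ take the union of the two sets, and for $\exists x$ add the witness to $z$. Suppose finally that $\forall x(G\to C)$ holds. The $x$ satisfying $G$ form a set $g$, by Separation and, if needed, Powerset or Exponentiation. By the induction hypothesis and Collection, some $w$ satisfies $(\forall x\in g)(\exists z\in w)C^z$. Take $\bigcup w$.
\end{proof}

\subsection{An ordinal notation system}
We use the same ordinal functions as \cite{CR}, writing $\psi$ for $\psi_\Omega$.

\begin{definition}
Let $\Omega=\aleph_1$. By recursion on $\alpha$, let $\B(\alpha)$ be the closure of $\{0,\Omega\}$ under $+$, the Veblen function $\varphi$, and the restriction of $\psi$ to arguments below $\alpha$. Let $\psi\alpha$ be the least ordinal outside $\B(\alpha)$. As $\B(\alpha)$ is countable, $\psi\alpha<\Omega$. The Bachmann-Howard ordinal is $\psi\eps$. Put $\omega_0(\gamma)=\gamma$ and $\omega_{k+1}(\gamma)=\omega^{\omega_k(\gamma)}$.
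\end{definition}

\begin{lemma}\label{psi}
\begin{itemize}
\item[(i)] If $\alpha\le\beta$, then $\B(\alpha)\subseteq\B(\beta)$ and $\psi\alpha\le\psi\beta$.
\item[(ii)] $\psi\alpha$ is a limit ordinal above $\omega$, and $\psi\alpha\subseteq\B(\alpha)$.
\item[(iii)] If $\alpha\in\B(\alpha)$ and $\alpha<\beta$, then $\psi\alpha<\psi\beta$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) is clear. (ii) holds because $\B(\alpha)$ contains $0$ and is closed under $+$ and $\xi\mapsto\omega^\xi=\varphi0\xi$. In (iii) we have $\psi\alpha\in\B(\beta)$, so $\psi\alpha\neq\psi\beta$, and (i) applies.
\end{proof}

\subsection{Hierarchies}
$\Def(X)$ is the set of subsets of $X$ definable over $(X,\in)$ with parameters, and $\Def(\emptyset)=\{\emptyset\}$.

\begin{definition}
A \emph{$T$-hierarchy} is a sequence of sets $H_\alpha$, starting with $H_0=\emptyset$ and taking unions at limits, such that:
\begin{itemize}
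\item[(H1)] $\Def(H_\alpha)\subseteq H_{\alpha+1}\subseteq\mathcal P(H_\alpha)$;
\item[(H2)] if $G(x,\bar a)$ is a guard of $T$, $\bar a\in H_\alpha$, and $G(c,\bar a)$ is true, then $c\in H_{\alpha+2}$.
\end{itemize}
\end{definition}

By induction, (H1) implies that the levels are transitive and increasing, that $H_\alpha\in H_{\alpha+1}$, and that $H_\alpha\subseteq V_\alpha$. In particular (H2) is automatic for the guard $x\in a$, so the constructible hierarchy is an $\IKP$-hierarchy. Fix a $T$-hierarchy $H$.

\begin{lemma}\label{levels}
Let $\lambda>\omega$ be a limit, and let all parameters lie in $H_\lambda$.
\begin{itemize}
\item[(i)] Every set satisfying a guard lies in $H_\lambda$. Hence $H_\lambda\models A$ if and only if $A^{H_\lambda}$ is true.
\item[(ii)] Every set existence axiom of $T$ has a witness in $H_\lambda$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) follows from (H2), since guards are $\Delta_0$ and so absolute for transitive sets. For (ii), let the parameters lie in $H_\beta$ with $\beta<\lambda$. Then $H_\beta$ witnesses Pair and Union, $H_\omega$ witnesses Infinity, and $H_{\beta+2}$ witnesses Powerset or Exponentiation. By (H2) and induction on formulae, a bounded formula $B$ with $k$ quantifiers and parameters in $H_\beta$ is absolute for every $H_\gamma$ with $\gamma\ge\beta+2k$. Thus $\{x\in a:B(x)\}\in\Def(H_{\beta+2k})\subseteq H_\lambda$, which gives Separation.
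\end{proof}

\subsection{The forcing relation}
In this subsection and the next, all ordinals are below $\eps$.

\begin{definition}
A \emph{condition of height $k$} is a tuple of ordinals
\[
p=(\theta;\alpha_0,\dots,\alpha_k)\qquad\text{with }\alpha_0,\dots,\alpha_k\in\B(\alpha_0).
\]
We call $\theta$ its \emph{ceiling} and the $\alpha_i$ its \emph{entries}. For $q=(\eta;\beta_0,\dots,\beta_k)$, we write $q\ge p$ if $\eta\le\theta$ and $\beta_i\ge\alpha_i$ for all $i$.

Let $\gamma\in\B(\alpha_0)$. Then $(p,\gamma)$ is $p$ with $\gamma$ appended as a new entry, and $p+\gamma$ is $p$ with its last entry $\alpha_k$ replaced by $\alpha_k+\gamma$. The \emph{fold} of $(p,\gamma)$ is $p+\omega^\gamma$. For $j\le k$, let $p\dn j$ be the condition of height $j$ obtained from $p$ by folding $k-j$ times. The single entry of $p\dn0$ is denoted by $|p|$. For example,
\[
|(\theta;\alpha_0,\alpha_1,\alpha_2)|=\alpha_0+\omega^{\alpha_1+\omega^{\alpha_2}}.
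\]
Finally, put $D(p):=H_{\psi\alpha_0}$ and $M(p):=H_{\psi|p|}$.
\end{definition}

Informally, $D(p)$ consists of the sets already available at $p$. The later entries form a reserve, and spending it makes $M(p)$ available. A condition is contradictory if spending the reserve would reach the ceiling.

\begin{observation}\label{obs}
By Lemma \ref{psi}(i) and the closure properties of $\B(\alpha_0)$, the tuples $p+\gamma$ and $p\dn j$ are conditions, $|p|\in\B(\alpha_0)\subseteq\B(|p|)$, and $D(p)\subseteq M(p)$. If $p\le q$, then $p+\gamma\le q+\gamma$, $p\dn j\le q\dn j$, $D(p)\subseteq D(q)$ and $M(p)\subseteq M(q)$. The last entry of $(p+\gamma)\dn j$ is strictly increasing in $\gamma$.
\end{observation}

\begin{definition}\label{forcing}
The \emph{depth} $d(A)$ is $0$ if $A$ is atomic or $\bot$. Further, $d(A\to B)=\max(d(A),d(B))+1$ and $d(\forall xA)=d(A)+1$. We define when a condition of height at least $d(A)$ forces a sentence $A$ with parameters in $H_\Omega$. If the height equals the depth, the clauses are
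\[
\begin{array}{lll}
(\theta;\alpha)\Vdash\bot&\text{iff}&\theta\le\alpha,\\[2pt]
(\theta;\alpha)\Vdash a\in b&\text{iff}&\theta\le\alpha\ \text{ or }\ a\in b,\\[2pt]
(p,\gamma)\Vdash A\to B&\text{iff}&q+\omega^\gamma\Vdash B\ \text{ for all $q\ge p$ with $q\Vdash A$},\\[2pt]
(p,\gamma)\Vdash\forall xA(x)&\text{iff}&q+\omega^\gamma\Vdash A(a)\ \text{ for all $q\ge p$ and $a\in D(q)$}.
\end{array}
\]
A condition of greater height forces $A$ iff its fold does.
\end{definition}

Thus $p\Vdash A$ iff $p\dn k\Vdash A$, for any $k$ between $d(A)$ and the height of $p$. In particular $p\Vdash\bot$ iff $\theta\le|p|$.

\begin{lemma}[Weakening]\label{weak}
Let $p$ have height at least $d(A)$.
\begin{itemize}
\item[(i)] If $p\Vdash A$ and $p\le p'$, then $p'\Vdash A$.
\item[(ii)] If $p\Vdash\bot$, then $p\Vdash A$.
\end{itemize}
\end{lemma}
\begin{proof}
We use induction on $d(A)$. After folding we may assume that the height is $d(A)$. Depth $0$ is clear, so let $p=(r,\gamma)$. For (i), let $p'=(r',\gamma')$. Every $q\ge r'$ satisfies $q\ge r$ and $q+\omega^\gamma\le q+\omega^{\gamma'}$, so the induction hypothesis applies. For (ii), we have $r+\omega^\gamma\Vdash\bot$. Hence for all $q\ge r$ the condition $q+\omega^\gamma$ forces $\bot$, and by the induction hypothesis it forces every sentence of smaller depth than $A$.
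\end{proof}

Lemma \ref{weak} will be used without mention. From now on we fix $n\ge1$. Unless stated otherwise, \emph{conditions have height $n$ and formulae have depth at most $n$}. Note that then $D(p+\gamma)=D(p)$. The following lemma takes the place of cut elimination.

\begin{lemma}[Rules]\label{rules}
Let $p=(\theta;\alpha_0,\dots,\alpha_n)$ and $\gamma\in\B(\alpha_0)$.
\begin{itemize}
\item[$({\to}E)$] If $p\Vdash A\to B$ and $p\Vdash A$, then $p+1\Vdash B$.
\item[$(\forall E)$] If $p\Vdash\forall xA(x)$ and $a\in D(p)$, then $p\Vdash A(a)$.
\item[$({\to}I)$] If $q+\gamma\Vdash B$ for all $q\ge p$ with $q\Vdash A$, then $p+\gamma\Vdash A\to B$.
\item[$(\forall I)$] If $q+\gamma\Vdash A(a)$ for all $q\ge p$ and $a\in D(q)$, then $p+\gamma\Vdash\forall xA(x)$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $k+1\le n$ be the depth of $A\to B$ or $\forall xA(x)$, and put $r=(\theta;\alpha_0,\dots,\alpha_k)$. For $\delta\in\B(\alpha_0)$ we can write
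\[
(p+\delta)\dn(k+1)=(r,\tau(\delta)),\qquad(p+\delta)\dn k=r+\omega^{\tau(\delta)},
\]
where $\tau$ is strictly increasing and depends only on $\alpha_{k+1},\dots,\alpha_n$.

$({\to}E)$: We have $(r,\tau(0))\Vdash A\to B$, and the condition $r+\omega^{\tau(0)}\ge r$ forces $A$. Hence $B$ is forced by $r+\omega^{\tau(0)}+\omega^{\tau(0)}$, and so by the larger condition $r+\omega^{\tau(1)}=(p+1)\dn k$.

$(\forall E)$: We have $(r,\tau(0))\Vdash\forall xA(x)$ and $a\in D(r)$. Hence $r+\omega^{\tau(0)}=p\dn k$ forces $A(a)$.

$({\to}I)$ and $(\forall I)$: We must show that $(r,\tau(\gamma))$ forces the formula. Take $s\ge r$ of height $k$, and let $q$ be $s$ followed by the entries $\alpha_{k+1},\dots,\alpha_n$. By Lemma \ref{psi}(i), $q$ is a condition, and
\[
q\ge p,\qquad D(q)=D(s),\qquad q\dn k\ge s,\qquad(q+\gamma)\dn k=s+\omega^{\tau(\gamma)}.
\]
In the first case, $s\Vdash A$ implies $q\Vdash A$. So $q+\gamma\Vdash B$, that is, $s+\omega^{\tau(\gamma)}\Vdash B$. In the second case, $a\in D(s)$ implies $q+\gamma\Vdash A(a)$, that is, $s+\omega^{\tau(\gamma)}\Vdash A(a)$.
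\end{proof}

\subsection{Forcing the axioms}
\begin{definition}
Let $\gamma\in\B(0)$. A sequent $\Gamma\Rightarrow A$ \emph{has cost} $\gamma$ if, for every $p$ and every assignment of elements of $D(p)$ to the variables, $p+\gamma\Vdash A$ whenever $p$ forces all members of $\Gamma$. A formula $A$ has cost $\gamma$ if the sequent $\Rightarrow A$ does. Costs are upper bounds and may be increased within $\B(0)$.
\end{definition}

\begin{lemma}[Bounded formulae]\label{bounded}
For each bounded formula $B$ there is an $m<\omega$ such that, for all $p$ and all parameters in $D(p)$:
\begin{itemize}
\item[(i)] if $B$ is true, then $p+m\Vdash B$;
\item[(ii)] if $B$ is false and $p\Vdash B$, then $p+m\Vdash\bot$.
\end{itemize}
\end{lemma}
\begin{proof}
By induction on $B$. For atoms and $\bot$ take $m=0$.

Case 1. $B$ is $C\to C'$, and $m$ works for both $C$ and $C'$. Suppose that $B$ is true and that $q\ge p$ forces $C$. Either $C'$ is true, or $C$ is false and $q+m\Vdash\bot$. In both cases $q+m\Vdash C'$, so $p+m\Vdash B$ by $({\to}I)$. If $B$ is false and $p\Vdash B$, we obtain in turn $p+m\Vdash C$, $p+m+1\Vdash C'$ and $p+2m+1\Vdash\bot$. So $2m+1$ works.

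Case 2. $B$ is $\forall xC(x)$, where $C$ is $G\to C'$ for a guard $G$, and $m$ works for $C$. If $B$ is true, then so is every $C(c)$, and $(\forall I)$ gives $p+m\Vdash B$. If $B$ is false, a counterexample $c$ satisfies $G$, so $c\in D(p)$ by Lemma \ref{levels}(i). Then $p\Vdash B$ yields $p\Vdash C(c)$ and hence $p+m\Vdash\bot$.
\end{proof}

\begin{lemma}[Witnesses]\label{witness}
Let $B(y)$ be bounded, with parameters in $D(p)$.
\begin{itemize}
\item[(i)] If $B(c)$ is true for some $c\in M(p)$, then $p+\omega\Vdash\exists yB(y)$.
\item[(ii)] If $p\Vdash\exists yB(y)$, then $p+\omega\Vdash\bot$ or $B(c)$ is true for some $c\in M(p+\omega)$.
\end{itemize}
\end{lemma}
\begin{proof}
Recall that $\exists yB$ is $\forall y\neg B\to\bot$. Let $m$ be as in Lemma \ref{bounded} for both $B$ and $\neg B$.

(i) Suppose that $q=(\eta;\beta_0,\dots,\beta_n)\ge p$ forces $\forall y\neg B$. By $({\to}I)$ it suffices to show $q+\omega\Vdash\bot$. Let $q^*:=(\eta;|q|,\beta_1,\dots,\beta_n)$. This is a condition with $q^*\ge q$ and $c\in M(q)=D(q^*)$. So $q^*\Vdash\neg B(c)$ and $q^*+m\Vdash B(c)$, whence $q^*+m+1\Vdash\bot$. Write $|q+\gamma|=\beta_0+\omega^{\sigma(\gamma)}$, where $\sigma$ is strictly increasing and depends only on $\beta_1,\dots,\beta_n$. Then, as required,
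\[
\eta\le|q^*+m+1|=\beta_0+\omega^{\sigma(0)}+\omega^{\sigma(m+1)}<\beta_0+\omega^{\sigma(\omega)}=|q+\omega|.
\]

(ii) Let $\delta:=|p+\omega|$ and suppose that $B$ has no witness in $H_{\psi\delta}$. Let $p^*\ge p$ be $p$ with its ceiling $\theta$ lowered to $\min(\theta,\delta)$. We claim that $q+m\Vdash\neg B(c)$ for all $q\ge p^*$ and $c\in D(q)$. This is clear if $q\Vdash\bot$. Otherwise $|q|<\delta$, so $c\in H_{\psi\delta}$. Then $\neg B(c)$ is true and Lemma \ref{bounded} applies. Now $(\forall I)$ gives $p^*+m\Vdash\forall y\neg B$, and $({\to}E)$ gives $p^*+m+1\Vdash\bot$. Thus
\[
\min(\theta,\delta)\le|p+m+1|<\delta.
\]
It follows that $\theta<\delta$, so $p+\omega\Vdash\bot$.
\end{proof}

\begin{lemma}[Collection]\label{coll}
Every instance of Collection has cost $\omega\cdot2$.
\end{lemma}
\begin{proof}
Suppose that $p\Vdash\forall x(x\in a\to\exists yB(x,y))$, with parameters in $D(p)$. By $({\to}I)$ it suffices to show that $p+\omega\cdot2$ forces $\exists z(\forall x\in a)(\exists y\in z)B(x,y)$. We may assume that $p+\omega$ does not force $\bot$.

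Each $b\in a$ lies in $D(p)$, so $p+1\Vdash\exists yB(b,y)$ by $(\forall E)$ and $({\to}E)$. Since $(p+1)+\omega=p+\omega$, Lemma \ref{witness}(ii) provides a witness in $c:=M(p+\omega)$. Hence $(\forall x\in a)(\exists y\in c)B(x,y)$ is true. By Observation \ref{obs} and Lemma \ref{psi}(iii) we have $\psi|p+\omega|<\psi|p+\omega+1|$, so $c\in M(p+\omega+1)$. Apply Lemma \ref{witness}(i) to $p+\omega+1$.
\end{proof}

\begin{lemma}[Set Induction]\label{ind}
Every instance of Set Induction has cost $\Omega$.
\end{lemma}
\begin{proof}
Suppose that $p\Vdash\forall x[(\forall y\in x)F(y)\to F(x)]$, with parameters in $D(p)$. By $(\forall I)$ and $({\to}I)$ it suffices to show, for every such $p$, that $p+\Omega\Vdash F(a)$ for all $a\in D(p)$. The set-theoretic rank $\rho$ of such an $a$ is below $\psi\alpha_0$, where $\alpha_0$ is the first entry of $p$. So $\rho<\Omega$ and $\rho\in\B(\alpha_0)$. We prove by induction on $\rho$ that
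\[
p+\rho+1\Vdash F(a).
\]
By the induction hypothesis, $p+\rho\Vdash F(b)$ for all $b\in a$. If $b\notin a$, a condition forcing $b\in a$ forces $\bot$. So for every $b$, each $q\ge p+\rho$ that forces $b\in a$ also forces $F(b)$. By $({\to}I)$ and $(\forall I)$ with $\gamma=0$ we get $p+\rho\Vdash\forall y(y\in a\to F(y))$. Now $(\forall E)$ and $({\to}E)$ give $p+\rho+1\Vdash F(a)$.
\end{proof}

\begin{theorem}[Soundness]\label{sound}
If a sequent has a $T^c$-derivation of height $m$ in which all formulae have depth at most $n$, then it has cost $\Omega+m$.
\end{theorem}
\begin{proof}
Assumptions have cost $0$. Extensionality and Stability are bounded and always true, so they have finite cost by Lemma \ref{bounded}. The set existence axioms have cost $\omega$ by Lemmas \ref{levels}(ii) and \ref{witness}(i). With Lemmas \ref{coll} and \ref{ind}, every initial sequent therefore has cost $\Omega$. By Lemma \ref{rules}, modus ponens leads from premises of cost $\gamma$ to a conclusion of cost $\gamma+1$, and the other three rules preserve the cost.
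\end{proof}

\subsection{An ordinal analysis of $\IKP$}
\begin{theorem}\label{main}
From a derivation of a $\Sigma$-sentence $A$ in $T$, or even in $T^c$, one can compute an $n<\omega$ such that for every $T$-hierarchy $H$,
\[
H_\lambda\models A,\qquad\text{where }\lambda:=\psi\bigl(\omega_n(\Omega+\omega)\bigr)<\psi\eps.
\]
\end{theorem}
\begin{proof}
Use Lemma \ref{refl}(ii) to compute a $T^c$-derivation of $\exists zA^z$. Let $m$ be its height, and let $n\ge1$ bound the depths of its formulae. Put $\delta:=\omega_n(\Omega+\omega)$, and let $p:=(\delta+1;0,\dots,0)$ have height $n$. By Theorem \ref{sound},
\[
p+\Omega+m\Vdash\exists zA^z.
\]
Now $|p+\Omega+m+\omega|=\delta$ lies below the ceiling, so this condition does not force $\bot$. By Lemma \ref{witness}(ii), $A^c$ is true for some $c\in H_{\psi\delta}=H_\lambda$. As $c\subseteq H_\lambda$, Lemmas \ref{refl}(i) and \ref{levels}(i) give $H_\lambda\models A$. Finally $\delta\in\B(0)$ and $\delta<\eps$, so $\lambda<\psi\eps$ by Lemma \ref{psi}(iii).
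\end{proof}

For $\IKP$, the theorem in \cite{CR} also provides a witness in the term language of ramified set theory. We need only the terms $s=[u\in\mathbb L_\lambda\mid F(u)^{\mathbb L_\lambda}]$ in which $F$ has no parameters. Such a term has level $|s|=\lambda$ and denotes $\{u\in L_\lambda:L_\lambda\models F(u)\}$.

\begin{theorem}\label{ikp}
Let $A\equiv\exists xC(x)$ be a $\Sigma$-sentence. From an $\IKP$-derivation of $A$ one can compute an ordinal term $\alpha<\psi\eps$ and a term $s$ with $|s|<\alpha$ such that $L_\alpha\models A$ and $L_\alpha\models C(s)$.
\end{theorem}
\begin{proof}
Theorem \ref{main} with $H=L$ gives $\lambda$ with $L_\lambda\models A$. There is a fixed formula $W(y,x)$ which defines a well-ordering of $L_\mu$ over $L_\mu$ for every limit $\mu>\omega$ \cite[Lemma 13.19]{Jech}. Put
\[
F(u):=\exists x\,[u\in x\wedge C(x)\wedge\forall y(W(y,x)\to\neg C(y))],\qquad
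s:=[u\in\mathbb L_\lambda\mid F(u)^{\mathbb L_\lambda}].
\]
Since $L_\lambda$ is transitive, $s$ denotes the $W$-least $c\in L_\lambda$ with $L_\lambda\models C(c)$. Let $\alpha:=\lambda+1$, which is below the limit $\psi\eps$. As $C$ is a $\Sigma$-formula, Lemma \ref{refl}(i) gives $L_\alpha\models C(c)$.
\end{proof}

\section{The case of $\IKPP$}
\begin{theorem}\label{ikpp}
From an $\IKPP$-derivation of a $\Sigma^{\mathcal P}$-sentence $A$ one can compute an ordinal term $\alpha<\psi\eps$ such that $V_\alpha\models A$.
\end{theorem}
\begin{proof}
The von Neumann hierarchy satisfies (H1). It satisfies (H2) because $c\subseteq a\in V_\beta$ implies $c\in V_\beta$. Apply Theorem \ref{main}.
\end{proof}

\section{The case of $\IKPE$}
The main difficulty in \cite{CR} is that the level of a formal term in the exponentiation hierarchy cannot be read off from its syntax. Our parameters are sets rather than terms, so the difficulty does not arise.

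\begin{definition}
Let $E_0=\emptyset$ and take unions at limits. If $\alpha$ is $0$ or a limit, let $E_{\alpha+1}=\Def(E_\alpha)$. For all $\alpha$, let
\[
E_{\alpha+2}=\Def(E_{\alpha+1})\cup\{f:\fun(f,a,b)\text{ for some }a,b\in E_\alpha\}.
\]
\end{definition}

\begin{lemma}\label{E}
$E$ is an $\IKPE$-hierarchy.
\end{lemma}
\begin{proof}
The first inclusion in (H1), and (H2) for the guard $\fun$, hold by definition. It remains to prove $E_{\alpha+1}\subseteq\mathcal P(E_\alpha)$, which we do by induction on $\alpha$ as in \cite[Lemma 4.2]{CR}. By the induction hypothesis, the levels up to $E_\alpha$ are transitive and increasing. Only the added functions need attention, so let $\alpha=\beta+1$ and $\fun(f,a,b)$ with $a,b\in E_\beta$. Choose $\gamma<\beta$ with $a,b\in E_{\gamma+1}$. If $(x,y)\in f$, then $x,y\in E_\gamma$. Hence $\{x\},\{x,y\}\in E_{\gamma+1}$ and $(x,y)\in E_{\gamma+2}\subseteq E_\alpha$.
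\end{proof}

\begin{theorem}\label{ikpe}
From an $\IKPE$-derivation of a $\Sigma^{\mathcal E}$-sentence $A$ one can compute an ordinal term $\alpha<\psi\eps$ such that $E_\alpha\models A$.
\end{theorem}
\begin{proof}
Combine Lemma \ref{E} and Theorem \ref{main}.
\end{proof}

\begin{remark}
Theorems \ref{ikp}, \ref{ikpp} and \ref{ikpe} remain true, with the same proofs, for the classical theories. By Lemma \ref{refl}(ii) they therefore also hold when Reflection for $\Sigma$-formulae is added.

In \cite{CR} it is further stated that this Reflection scheme is conservative over each intuitionistic theory for $\Sigma$-sentences, and applications to the existence property are announced. Those statements call for an analysis formalised inside the intuitionistic theories. Our proof uses classical logic, and we make no claim about them.
\end{remark}

\end{document}
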